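# Exact Bounds on the Parameter Space of the Minimal SU(5) Unification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve in closed form the one-loop unification conditions and the fermion mass constraints of the $SU(5)$ model with a $35_H$ scalar and a vector-like $15_F$. Earlier studies of this model omit a coloured loop that contributes to neutrino masses at leading order. Once it is included, the prediction of four scalar multiplets below 120 TeV fails. Under the other assumptions of those studies, a weighted geometric mean of the four masses must lie below $6\times10^7$ GeV, and an explicit solution reaches $10^7$ GeV. For arbitrary signs of the vector-like masses the corresponding bound is $1.3\times10^{11}$ GeV, and a solution reaches $7\times10^{10}$ GeV. The charged fermion sector reduces to three linear inequalities. For weak mixing with the $15_F$, they prove normal neutrino ordering and give $1.4\ \text{meV}\lesssim m_{\beta\beta}\lesssim2.9$ meV and $|\delta^{\rm PMNS}|\lesssim126^\circ$.

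## 1 Introduction

A unified model can be falsified only through predictions that hold throughout its parameter space. Such predictions are hard to establish by a numerical scan. We derive them analytically for the renormalizable $SU(5)$ model of Doršner and Saad [1].

The reference analysis is that of Doršner, Džaferović-Mašić and Saad [2]. It found Majorana neutrinos with one massless state, normal ordering, and four scalar multiplets at or below 120 TeV. It also found that improving the $p\to\pi^0e^+$ limit by a factor of 96 would push these scalars below 1 TeV. Ref. [3] extended the study to all two-body decay modes. Both works keep only a colour-singlet loop for the neutrino masses, take the vector-like masses positive, and treat the mixing between the $10_F$ and the $15_F$ as weak.

Our main results are as follows.

1. A second neutrino mass loop enters with relative weight $3/4$. It removes the upper bound on the $35_H$ mass from which the 120 TeV limit was obtained.
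2. The correct mass bounds follow from two sum rules. Explicit solutions nearly saturate two of them, and a third bound holds for every choice of signs and mixing.
3. Three linear inequalities are necessary and sufficient for the charged fermion masses, at any mixing.
4. For weak mixing, normal ordering follows from a proof. We also obtain a new upper bound on $m_{\beta\beta}$ and a closed-form window for the Dirac phase.

Several ingredients have precedents. The colour-singlet loop is due to Babu, Nandi and Tavartkiladze [4], and leptoquark loops appear in other $SU(5)$ models [5]. Vector-like masses of opposite sign occur, in a fixed ratio, in the Peccei–Quinn variant of the model [6]. With singlet neutrinos in place of the $35_H$, a vector-like $15_F$ is known to allow unification without TeV states [7]. Vector-like corrections to the $SU(5)$ mass relations were studied in Refs. [8].

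Section 2 describes the model and derives the neutrino mass matrix. Section 3 solves the constraints and presents explicit solutions, and Section 4 concludes. All new numbers come from substitution in closed formulas.

## 2 The model description

### 2.1 Particle content and notation

The scalars are $\Lambda=5_H$, $\phi=24_H$ and $\Phi=35_H$. The fermions are $F_i=\overline5_{Fi}$, $T_i=10_{Fi}$ and $\Sigma+\overline\Sigma=15_F+\overline{15}_F$. Table I lists the multiplets that affect the running.

| Scalar | $(b_1,b_2,b_3)$ | Scalar or fermion pair | $(b_1,b_2,b_3)$ |
|---|---|---|---|
| $\Lambda_3(3,1,-\frac13)$ | $(\frac1{15},0,\frac16)$ | $\Phi_6(\bar6,2,\frac16)$ | $(\frac1{15},1,\frac53)$ |
| $\phi_1(1,3,0)$ | $(0,\frac13,0)$ | $\Phi_{10}(\overline{10},1,1)$ | $(2,0,\frac52)$ |
| $\phi_8(8,1,0)$ | $(0,0,\frac12)$ | $\Sigma_1(1,3,1)$ | $(\frac{12}5,\frac83,0)$ |
| $\Phi_1(1,4,-\frac32)$ | $(\frac95,\frac53,0)$ | $\Sigma_3(3,2,\frac16)$ | $(\frac2{15},2,\frac43)$ |
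| $\Phi_3(\bar3,3,-\frac23)$ | $(\frac45,2,\frac12)$ | $\Sigma_6(6,1,-\frac23)$ | $(\frac{32}{15},0,\frac{10}3)$ |

**Table I.** One-loop coefficients. The Standard Model (SM) values are $(\frac{41}{10},-\frac{19}6,-7)$.

In the basis where $Y^d$ is diagonal and positive, the interactions we need are

$$
\begin{aligned}
-\mathcal L\supset{}&Y^u_{ij}\epsilon_{\alpha\beta\gamma\delta\rho}T_i^{\alpha\beta}T_j^{\gamma\delta}\Lambda^\rho+\big(Y^d_iT_i^{\alpha\beta}+Y^a_i\Sigma^{\alpha\beta}\big)F_{\alpha i}\Lambda^*_\beta+Y^b_i\overline\Sigma_{\beta\gamma}F_{\alpha i}\Phi^{*\alpha\beta\gamma}\\
&+Y^c_iT_i^{\alpha\beta}\overline\Sigma_{\beta\gamma}\phi^\gamma_\alpha+\overline\Sigma_{\alpha\beta}\big(M_\Sigma\delta^\alpha_\gamma+y\phi^\alpha_\gamma\big)\Sigma^{\beta\gamma}+\lambda'\Lambda^\alpha\Lambda^\beta\Lambda^\gamma\Phi_{\alpha\beta\gamma}+\text{h.c.}
\end{aligned}\tag{1}
$$

The kinetic terms are summed over all index values with unit coefficient. With $v=174$ GeV, the charged lepton masses are $vY^d_i/\sqrt2$. We define $a_i=vY^a_i/\sqrt2$ and write $\|\cdot\|$ for the Euclidean norm.

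### 2.2 Symmetry breaking and unification

The breaking of $SU(5)$ imposes two relations [1],

$$
M^2_{\Phi_{10}}=M^2_{\Phi_1}-3M^2_{\Phi_3}+3M^2_{\Phi_6},\qquad \hat M_1+\hat M_6=2\hat M_3 .\tag{2}
$$

Here $\hat M_k$ is the real mass parameter of $\Sigma_k$, which can have either sign. Thus $M_{\Sigma_{1,6}}=|\hat M_{1,6}|$.

The coupling $Y^c$ generates a mass term $\mu_iQ_i\overline\Sigma_3$ with $\mu_i\propto Y^c_i$. The heavy quark doublet therefore has mass and composition

$$
M_Q=\big(\hat M_3^2+\|\mu\|^2\big)^{1/2},\qquad n=(\mu_1,\mu_2,\mu_3,\hat M_3)/M_Q\tag{3}
$$

in the basis $(Q_1,Q_2,Q_3,\Sigma_3)$.

Let $L=\ln(M_{\rm GUT}/M_Z)$ and $x_J=\ln(M_J/M_Z)$. As in Ref. [2], $M_{\rm GUT}$ is the mass of the heavy gauge bosons and no $M_J$ exceeds it. One-loop unification reads

$$
2\pi\big[\alpha_i^{-1}(M_Z)-\alpha^{-1}_{\rm GUT}\big]=b_i^{\rm SM}L+\sum_Jb_i^J(L-x_J).\tag{4}
$$

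We use the inputs of Ref. [2], which give $\alpha^{-1}_{1,2,3}(M_Z)=(58.9959,\,29.5795,\,8.3822)$.

### 2.3 Neutrino mass generation

Only $\lambda'$ violates $B-L$. In a one-loop diagram for the dimension-five operator, two legs of this vertex are external Higgs doublets. The other two, one $\Phi$ and one $\Lambda$, end on the fermion line.

Take $\mu=0$ first. Contracting $\Sigma$ with $\overline\Sigma$ and $\Phi^*$ with $\Phi$ leaves

$$
\lambda'\,Y^a_iY^b_j\,F_{\alpha i}F_{\rho j}\,\Lambda^\alpha\Lambda^\rho\Lambda^\beta\Lambda^*_\beta ,\tag{5}
$$

where $\alpha$ and $\rho$ are weak indices. The loop closes when $\Lambda^*_\beta$ is contracted with one of the three $\Lambda$ fields. There are two cases.

- For weak $\beta$, the three contractions give $2+1+1=4$. The loop contains $\Sigma_1$, $\Phi_1$ and the Higgs doublet.
- For a colour index $\beta$, only $\Lambda^\beta$ can be contracted, which gives $3$. The loop contains $\Sigma_3$, $\Phi_3$ and $\Lambda_3$.

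For $\mu\ne0$ the fermion in the second loop is the heavy doublet of Eq. (3). Because $T$ is antisymmetric, its coupling to a lepton doublet and $\Lambda_3^*$ contains $n_4Y^a_j-n_j^*Y^d_j$ in place of $Y^a_j$.

At zero external momentum, each loop integral equals $G/16\pi^2$ times the fermion mass, where

$$
G(x,y,z)=\int_0^\infty\frac{s\,ds}{(s+x^2)(s+y^2)(s+z^2)},\qquad G(x,y,0)=\frac{\ln(x^2/y^2)}{x^2-y^2}.\tag{6}
$$

Up to an overall phase, the neutrino mass matrix is

$$
\begin{aligned}
(M_N)_{ij}&=\tilde a_iY^b_j+Y^b_i\tilde a_j,\\
\tilde a_j&=\frac{\lambda'v^2}{16\pi^2}\Big[4\hat M_1G(M_{\Sigma_1},M_{\Phi_1},0)\,Y^a_j+3G(M_Q,M_{\Phi_3},M_{\Lambda_3})\big(\hat M_3Y^a_j-\mu_j^*Y^d_j\big)\Big].
\end{aligned}\tag{7}
$$

Refs. [1–3,6] keep only the first term. Its prefactor differs among them, and ours is twice that of Ref. [2]. This constant affects only the size of the required couplings.

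The second term does not involve $M_{\Phi_1}$. For $M_Q=M_{\Lambda_3}\gg M_{\Phi_3}$ one has $M_QG=1/M_{\Lambda_3}$, so a triplet near $10^{13}$ GeV yields the observed neutrino mass scale by itself. The bound $M_{\Phi_1}\lesssim10^{13.2}$ GeV of Ref. [2] therefore does not apply.

The matrix (7) still has rank two, so one neutrino is massless. For normal ordering, its quadratic form $m_2\nu_2^2+m_3\nu_3^2$ splits into the factors $\sqrt{m_3}\,\nu_3\pm i\sqrt{m_2}\,\nu_2$, uniquely up to scale and order. This gives the known parametrization [9]: up to rephasings and complex conjugation,

$$
\tilde a\propto\sqrt{m_3}\,U_3+e^{i\beta}\sqrt{m_2}\,U_2,\qquad 2\|\tilde a\|\,\|Y^b\|=m_2+m_3 .\tag{8}
$$

Here $U_k$ are the columns of the PMNS matrix, and $\beta$ carries the free Majorana phase. For inverted ordering, replace the index 3 by 1.

### 2.4 Charged fermion masses

Let $\mathcal M$ be the $4\times3$ matrix obtained by appending the row $a^T$ to $M_E={\rm diag}(m_e,m_\mu,m_\tau)$. Let $P$ be a $3\times4$ matrix with orthonormal rows and $Pn=0$. Removing the heavy doublet gives

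$$
M_D=P\mathcal M,\qquad M_U=KS ,\tag{9}
$$

where $K$ consists of the first three columns of $P$ and $S\propto Y^u+Y^{uT}$.

The up sector imposes no condition on the masses and mixings. Since $K$ is invertible for $n_4\neq0$, any required $M_UM_U^\dagger$ can be written as $KWD^2W^\dagger K^\dagger$, with $W$ unitary and $D$ diagonal and positive. It is then reproduced by $S=WDW^T$.

The last column of $P$ has norm $\|\mu\|/M_Q$. The triangle inequality in Eq. (9) then gives

$$
\|\mu\|/M_Q\le(m_b+m_\tau)/\|a\| .
$$

By *weak mixing* we mean $\|a\|\gg m_\tau$, with terms of relative order $m_\tau^2/\|a\|^2$ dropped and with no tuned cancellation between the two loops of Eq. (7). In this limit $\tilde a\propto a$, the matrix $M_U$ is symmetric, and $M_D=M_E+c\,a^T$ with $c=-\mu/\hat M_3$. This is the regime of Refs. [1–3].

## 3 Analytic study

We treat unification, fermion masses and proton decay in turn, at the accuracy of Ref. [2]. The running is at one loop, the neutrino parameters are not run, and $Y^a$ and $Y^b$ are left out of the renormalization group equations.

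### 3.1 Unification analysis

Eliminating $\alpha_{\rm GUT}$ from Eq. (4) with the standard combinations [10] gives

$$
\begin{aligned}
&42L+x_{\phi_1}+x_{\phi_8}+3x_{\Phi_3}+6x_{\Phi_6}-4x_{\Phi_1}-5x_{\Phi_{10}}+4(2x_Q-x_{\Sigma_1}-x_{\Sigma_6})\\
&\qquad=2\pi\big(5\alpha_1^{-1}-3\alpha_2^{-1}-2\alpha_3^{-1}\big)=1190.51,
\end{aligned}\tag{10}
$$

$$
\begin{aligned}
&2x_{\Lambda_3}+5(x_{\phi_8}-x_{\phi_1})+35x_{\Phi_{10}}+2x_{\Phi_6}-16x_{\Phi_1}-21x_{\Phi_3}+44x_{\Sigma_6}-28x_{\Sigma_1}-16x_Q\\
&\qquad=10\pi\big(3\alpha_2^{-1}-2\alpha_3^{-1}-\alpha_1^{-1}\big)=407.73 .
\end{aligned}\tag{11}
$$

These two rules are necessary and sufficient for unification.

As a check, take the spectrum of Ref. [1]. It has $\phi_1,\phi_8,\Phi_3,\Phi_6$ at 10 TeV, $M_{\Phi_1}=10^{12}$ GeV, $\hat M_{1,3,6}=(10,9.2,8.4)\times10^{10}$ GeV and $M_{\Lambda_3}=M_{\rm GUT}$. Eq. (10) returns the published value $M_{\rm GUT}=7.7\times10^{15}$ GeV, and the left side of Eq. (11) is $407.8$.

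Define the weighted geometric means

$$
\overline M_S=\big(M_{\phi_1}M_{\phi_8}M_{\Phi_3}^3M_{\Phi_6}^6\big)^{1/11},\qquad \overline M=\big(\overline M_S^{\,11}M_Q^8\big)^{1/19}.\tag{12}
$$

**Equal signs.** If $\hat M_1\hat M_6>0$, Eq. (2) gives $M_{\Sigma_1}M_{\Sigma_6}\le\hat M_3^2\le M_Q^2$. The last bracket in Eq. (10) is then non-negative. Using $x_{\Phi_1},x_{\Phi_{10}}\le L$, we find $33L+11\ln(\overline M_S/M_Z)\le1190.51$, that is

$$
\overline M_S\le7.0\times10^6\ \text{GeV}\,\left(\frac{10^{16}\ \text{GeV}}{M_{\rm GUT}}\right)^3 .\tag{13}
$$

If one instead caps $M_{\Phi_1}=M_{\Phi_{10}}$ at $10^{13.2}$ GeV, Eq. (10) gives $\overline M_S\le120$ TeV for $M_{\rm GUT}=7.3\times10^{15}$ GeV. This identifies the cap as the origin of the limit in Ref. [2].

**Arbitrary signs.** For $\hat M_1\simeq-\hat M_6$ the doublet can be far lighter than its partners. Using only $x_{\Phi_1},x_{\Phi_{10}},x_{\Sigma_1},x_{\Sigma_6}\le L$, we find $25L+19\ln(\overline M/M_Z)\le1190.51$, that is

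$$
\overline M\le5.0\times10^{10}\ \text{GeV}\,\left(\frac{10^{16}\ \text{GeV}}{M_{\rm GUT}}\right)^{25/19}.\tag{14}
$$

**A bound independent of $M_{\rm GUT}$.** Subtract $\frac32$ times Eq. (11) from $\frac52$ times Eq. (10):

$$
\begin{aligned}
105L&+10x_{\phi_1}-5x_{\phi_8}-3x_{\Lambda_3}+\big[14x_{\Phi_1}+39x_{\Phi_3}+12x_{\Phi_6}-65x_{\Phi_{10}}\big]\\
&+\big[32x_{\Sigma_1}+44x_Q-76x_{\Sigma_6}\big]=2364.70 .
\end{aligned}\tag{15}
$$

Let $x=\min_Jx_J$. Eq. (2) implies $M_{\Phi_{10}}\le2\max(M_{\Phi_1},M_{\Phi_6})$ and $M_{\Sigma_6}\le3\max(M_{\Sigma_1},M_Q)$. Hence

$$
14x_{\Phi_1}+12x_{\Phi_6}\ge14x+12(x_{\Phi_{10}}-\ln2),\qquad32x_{\Sigma_1}+44x_Q\ge44x+32(x_{\Sigma_6}-\ln3).
$$

The first bracket in Eq. (15) is thus at least $53(x-L)-12\ln2$, and the second is at least $44(x-L)-32\ln3$. The remaining terms are at least $97L+10x$. The scale $L$ cancels and $107x\le2408.2$. Everywhere in the parameter space, therefore,

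$$
\min_JM_J\le5.5\times10^{11}\ \text{GeV}.\tag{16}
$$

### 3.2 Fermion mass fit

Define $I_i=\frac1{2\pi}\int_{M_Z}^{M_{\rm GUT}}\alpha_i\,d\ln Q$, where $Q$ is the renormalization scale. Each interval with constant $b_i$ contributes $b_i^{-1}\ln(\alpha_i^{\rm upper}/\alpha_i^{\rm lower})$.

The one-loop equations [11], with the $M_Z$ values of Ref. [12], give at $M_{\rm GUT}$

$$
\left(\frac{m_d}{m_\mu},\frac{m_s}{m_\mu},\frac{m_b}{m_\tau}\right)=(0.0263,\ 0.523,\ 1.64\,\eta_t)\,e^{I_1-4I_3}.\tag{17}
$$

The factor $\eta_t=\exp\big(-\frac3{32\pi^2}\int y_t^2\,d\ln Q\big)$ is about $0.88$ in the SM. Since $y_t\le0.97$, it lies between $0.74$ and $1$ for $L\le33.5$.

SM running to $10^{16}$ GeV gives $(0.011,0.225,0.62)$, and new coloured fields lower these ratios. We take as input the ordering $m_e<m_d<m_s<m_\mu<m_b<m_\tau$ and the conservative limits

$$
m_d/m_\mu\le0.012,\qquad m_s/m_\mu\le0.24,\qquad m_b/m_\tau\le0.65 .\tag{18}
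$$

**Exact solution.** For non-zero $a_i$, define

$$
g(s)=1+\sum_{i=e,\mu,\tau}\frac{|a_i|^2}{m_i^2-s}.
$$

We claim that some $Y^c$ reproduces the three down-type quark masses if and only if

$$
g(m_d^2)\le0,\qquad g(m_s^2)\ge0,\qquad g(m_b^2)\ge0 .\tag{19}
$$

The eigenvalues $\sigma_1^2<\sigma_2^2<\sigma_3^2$ of $H=\mathcal M^\dagger\mathcal M=M_E^2+a^*a^T$ are the zeros of $g$. There is one in each of the intervals $(m_e^2,m_\mu^2)$, $(m_\mu^2,m_\tau^2)$ and $(m_\tau^2,\infty)$, and $g$ increases on each. Eq. (19) is therefore equivalent to

$$
m_d\le\sigma_1\le m_s\le\sigma_2\le m_b\le\sigma_3 .\tag{20}
$$

Eq. (9) gives $M_D^\dagger M_D=H-ww^\dagger$ with $w=\mathcal M^\dagger n$. The eigenvalues of a Hermitian matrix interlace with those of a rank-one modification [13], so Eq. (20) is necessary.

Conversely, assume Eq. (20). In the eigenbasis of $H$, choose

$$
|w_k|^2=\frac{\prod_{q=d,s,b}(\sigma_k^2-m_q^2)}{\prod_{l\ne k}(\sigma_k^2-\sigma_l^2)}\ge0 .
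$$

The characteristic polynomial of $H-ww^\dagger$ then agrees with $\prod_q(m_q^2-s)$ at the three points $s=\sigma_k^2$. The two cubics have the same leading coefficient, so they coincide.

It remains to realize $w$ by a unit vector $n$. The determinant of $H-ww^\dagger$ is positive, so $w^\dagger H^{-1}w<1$. The vector $n'=\mathcal MH^{-1}w$ therefore satisfies $\mathcal M^\dagger n'=w$ and $\|n'\|<1$. Adding a multiple of the null vector $(-M_E^{-1}a^*,1)$ of $\mathcal M^\dagger$ makes it a unit vector $n$. The phase of this multiple can be chosen so that $n_4\neq0$. Setting $\mu_i=\hat M_3n_i/n_4$ fixes $Y^c$ and completes the proof.

**Mass ordering.** The residues of $g$ give

$$
|a_i|^2=\frac{\prod_k(\sigma_k^2-m_i^2)}{\prod_{j\ne i}(m_j^2-m_i^2)} .
$$

Insert $\sigma_1\le m_s$, $\sigma_2\le m_b$ and $\|a\|^2\le\sigma_3^2\le\|a\|^2+m_\tau^2$. With $X_i=|a_i|^2/\|a\|^2$, this yields

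$$
X_e\le\kappa^2\left(1+\frac{m_\tau^2}{\|a\|^2}\right),\qquad X_\tau\ge\left(1-\frac{m_b^2}{m_\tau^2}\right)\left(1-\frac{m_\tau^2}{\|a\|^2}\right),\qquad\kappa\equiv\frac{m_sm_b}{m_\mu m_\tau}.\tag{21}
$$

From here on we assume weak mixing, so that $\sqrt{X_e}\le\kappa\le0.156$. For inverted ordering, Eq. (8) requires

$$
\sqrt{X_e}\ge\frac{c_{13}\big(\sqrt{m_1}\,c_{12}-\sqrt{m_2}\,s_{12}\big)}{\sqrt{m_1+m_2}}\ge0.176\tag{22}
$$

throughout the $3\sigma$ ranges of NuFit 7.0 [14]. Inverted ordering is thus excluded for all values of the phases.

**Phases.** For normal ordering, put $r^2=m_2/m_3$ and $\beta=\pi+\varphi-\delta$, where $\delta\equiv\delta^{\rm PMNS}$. Also define $B=c_{13}+rs_{12}s_{13}e^{i\varphi}$ and $\psi=\varphi-\arg B-\delta$. Eq. (8) becomes

$$
\begin{aligned}
(1+r^2)X_e&=|s_{13}-rs_{12}c_{13}e^{i\varphi}|^2,\\
(1+r^2)X_\tau&=r^2c_{12}^2s_{23}^2+c_{23}^2|B|^2+2rc_{12}s_{23}c_{23}|B|\cos\psi,\\
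m_{\beta\beta}&=m_3\,|s_{13}^2-r^2s_{12}^2c_{13}^2e^{2i\varphi}| .
\end{aligned}\tag{23}
$$

The first inequality in Eq. (21) gives $|\varphi|\le\varphi_0$. The second gives a lower limit on $\cos\psi$ that decreases with $|B|$. Since $|B|\le B_0\equiv c_{13}+rs_{12}s_{13}$, we have $|\psi|\le\psi_0$. The two angles are

$$
\begin{aligned}
\cos\varphi_0&=\frac{s_{13}^2+r^2s_{12}^2c_{13}^2-(1+r^2)\kappa^2}{2rs_{12}c_{13}s_{13}},\\
\cos\psi_0&=\frac{(1+r^2)(1-m_b^2/m_\tau^2)-r^2c_{12}^2s_{23}^2-c_{23}^2B_0^2}{2rc_{12}s_{23}c_{23}B_0}.
\end{aligned}\tag{24}
$$

Because $|\varphi-\arg B|\le|\varphi|$, and $\varphi_0<90^\circ$ in all cases below, we conclude that

$$
|\delta|\le\varphi_0+\psi_0,\qquad m_{\beta\beta}\le m_3\,|s_{13}^2-r^2s_{12}^2c_{13}^2e^{2i\varphi_0}| .\tag{25}
$$

The allowed corner $\sigma_1=m_s$, $\sigma_2=m_b$ saturates both parts of Eq. (21), up to terms of order $m_\mu^2/m_\tau^2$ and $m_e^2/m_s^2$. The bounds (25) are therefore essentially optimal. For example, this corner gives $|\delta|=122^\circ$ in the first row of Table II.

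| $m_s/m_\mu$ | $m_b/m_\tau$ | $s_{23}^2$ | $\varphi_0$ | bound on $m_{\beta\beta}$ | bound on $\lvert\delta\rvert$ |
|---|---|---|---|---|---|
| 0.24 | 0.65 | 0.480 | $48^\circ$ | 2.92 meV | $126^\circ$ |
| 0.24 | 0.65 | 0.441 | $48^\circ$ | 2.92 meV | $132^\circ$ |
| 0.21 | 0.57 | 0.480 | $33^\circ$ | 2.35 meV | $91^\circ$ |
| 0.21 | 0.57 | 0.554 | $33^\circ$ | 2.35 meV | $76^\circ$ |

**Table II.** Eq. (25) for $s_{12}^2=0.3039$, $s_{13}^2=0.0224$, $m_2=8.63$ meV and $m_3=50.14$ meV [14]. The values $0.480$ and $0.441$ are the best fit and the lower $3\sigma$ limit of $s_{23}^2$.

A massless lightest neutrino alone would allow $1.44\ \text{meV}\le m_{\beta\beta}\le3.69$ meV. The last row of Table II uses the $\theta_{23}$ of Ref. [2] and mass ratios typical of its 100 TeV spectra. The interval $(-47.6^\circ,53.0^\circ)$ found there by fitting lies inside this window. The present best fit, $\delta=207^\circ$ [14], lies outside all four windows, although $\delta=0$ is still allowed at $3\sigma$.

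### 3.3 Proton decay analysis

We use the gauge-mediated width of Ref. [2]. Its inputs are the long-distance factor $1.2$ and the matrix elements $0.134$ and $0.131$ GeV$^2$. It gives

$$
\tau(p\to\pi^0e^+)=\frac{5.70\times10^{33}\ \text{yr}}{\alpha^2_{\rm GUT}\big(A_{SL}^2|c_L|^2+0.956A_{SR}^2|c_R|^2\big)}\left(\frac{M_{\rm GUT}}{10^{16}\ \text{GeV}}\right)^4,\tag{26}
$$

where $\ln A_{SL(R)}=\frac{23\,(11)}{20}I_1+\frac94I_2+2I_3$.

Let $d$ and $u$ be the unit left singular vectors of $M_D$ and $M_U$ belonging to $m_d$ and $m_u$, and let $e=(1,0,0)^T$. The flavour coefficients of Ref. [2] satisfy

$$
|c_L|=|d^\dagger(1+uu^\dagger)e|\le2,\qquad|c_R|\le1 .
$$

To bound $|c_L|$ from below, define the unit vector $f$ by $f^\dagger\propto a^TM_E^{-1}$. From $M_D=M_E+c\,a^T$ we get

$$
f^\dagger M_D=\frac{\det M_D}{\det M_E}\,\frac{a^T}{\|a^TM_E^{-1}\|},\qquad\text{so}\qquad\|f^\dagger M_D\|\le\frac{m_dm_sm_b}{m_\mu m_\tau\sqrt{X_e}} .
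$$

On the other hand, $\|f^\dagger M_D\|\ge m_s\sin\angle(f,d)$. Together with the explicit form of $f$, this gives

$$
\sin\angle(f,d)\le\frac{m_dm_b}{m_\mu m_\tau\sqrt{X_e}},\qquad\tan\angle(f,e)\le\frac{m_e}{m_\mu\sqrt{X_e}} .\tag{27}
$$

Eq. (23) implies $\sqrt{X_e}\ge0.057$ over the $3\sigma$ ranges. By Eqs. (18) and (27), the angle $\omega$ between $e$ and $d$ is then at most $7.9^\circ+4.8^\circ=12.7^\circ$. Decomposing $e$ along $d$ and using $|d^\dagger u|=|V_{ud}|=0.974$, we obtain

$$
|c_L|\ge(1+|V_{ud}|^2)\cos\omega-|V_{ud}|\sqrt{1-|V_{ud}|^2}\,\sin\omega\ge1.85 .\tag{28}
$$

No choice of phases can thus suppress this channel at weak mixing.

All $b_i^J$ are non-negative. Hence $\alpha_{\rm GUT}\ge\alpha_1^{\rm SM}(M_{\rm GUT})$, and $A_{SL}$ is at least its SM value. The resulting upper limit on the lifetime increases with $M_{\rm GUT}$. At $4.9\times10^{15}$ GeV the two SM values are $1/38.37$ and $2.455$, and Eq. (26) gives $\tau\le2.35\times10^{34}$ yr. The experimental limit $\tau>2.4\times10^{34}$ yr [15] therefore requires

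$$
M_{\rm GUT}>4.9\times10^{15}\ \text{GeV}.\tag{29}
$$

### 3.4 Results

Suppose that the experimental limit improves by a factor $k\ge1$. The bound (29) then grows at least as fast as $k^{1/4}$. For weak mixing, Eqs. (13) and (14) become

$$
\boxed{\begin{aligned}
\overline M_S&\le6\times10^7\ \text{GeV}\times k^{-3/4}&&(\hat M_1\hat M_6>0),\\
\overline M&\le1.3\times10^{11}\ \text{GeV}\times k^{-25/76}&&(\text{any signs}).
\end{aligned}}\tag{30}
$$

These bounds do not depend on a perturbativity criterion or on the normalization of Eq. (7). Table III gives three solutions which show that they cannot be lowered substantially.

| | A | B | C |
|---|---|---|---|
| $M_{\phi_1}=M_{\phi_8}=M_{\Phi_6}$ | $10^7$ | $3\times10^9$ | $10^5$ |
| $M_{\Phi_3}$ | $10^7$ | $4.24\times10^{10}$ | $10^5$ |
| $\hat M_3$ | $10^{13}$ | $2\times10^{12}$ | $10^{13}$ |
| $\hat M_1$ | $1.423\times10^{13}$ | $M_{\rm GUT}$ | $1.945\times10^{13}$ |
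| $\hat M_6$ | $5.77\times10^{12}$ | $2\hat M_3-M_{\rm GUT}$ | $5.52\times10^{11}$ |
| $M_{\rm GUT}$ | $8.65\times10^{15}$ | $7.70\times10^{15}$ | $3.14\times10^{16}$ |
| $\alpha^{-1}_{\rm GUT}$ | 30.0 | 36.1 | 26.7 |
| $I_1$ | 0.112 | 0.108 | 0.122 |
| $I_2$ | 0.152 | 0.143 | 0.168 |
| $I_3$ | 0.254 | 0.243 | 0.276 |
| $m_s/m_\mu$ | 0.212 | 0.220 | 0.196 |
| $m_b/(\eta_tm_\tau)$ | 0.664 | 0.690 | 0.615 |
| $\lvert\lambda'\rvert\,\lVert Y^a\rVert\,\lVert Y^b\rVert$ | 0.51 | 0.76 | 0.51 |
| $\tau(p\to\pi^0e^+)$ in yr | $>8\times10^{34}$ | $>8\times10^{34}$ | $>9\times10^{36}$ |

**Table III.** Explicit solutions, with masses in GeV. All three have $M_{\Phi_{10}}\simeq M_{\Phi_1}=M_{\rm GUT}$ and $M_{\Lambda_3}=10^{13}$ GeV.

We now verify each constraint.

*Unification.* Each spectrum satisfies Eqs. (2), (10) and (11) to the accuracy shown.

*Neutrino masses.* The first term of Eq. (7) is below one percent of the second. Eq. (8) then gives

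$$
m_2+m_3=\frac{3v^2}{8\pi^2}\,|\lambda'|\,\|Y^a\|\,\|Y^b\|\,\hat M_3G .
$$

Here $\hat M_3G=10^{-13}$ GeV$^{-1}$ for A and C, and $6.7\times10^{-14}$ GeV$^{-1}$ for B. This fixes the coupling product in the table. With $\lambda'=1$ and $\|Y^a\|=\|Y^b\|$, these Yukawa couplings are below one and $\|a\|>85$ GeV, so the mixing is weak.

*Charged fermion masses.* Take $\delta=\varphi=0$ and the central mixing angles. Eq. (23) gives $X_i=(0.0050,0.180,0.815)$, and the two lower zeros of $g$ are

$$
\sigma_1=0.163\,m_\mu,\qquad\sigma_2=0.433\,m_\tau .
$$

Eq. (20) holds for all three spectra, even for $\eta_t=0.74$. The down-type quark masses are thus reproduced exactly, and Section 2.4 supplies the up-type masses and the CKM matrix.

*Proton decay.* The lifetimes follow from Eq. (26) with the extreme values $|c_L|=2$ and $|c_R|=1$. For this flavour structure, $p\to\pi^0e^+$ is the most restrictive gauge-mediated channel [2,3]. The triplet is thirty times heavier than the limit that those works impose from scalar exchange.

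Solution A has positive vector-like masses and weak mixing, as assumed in Refs. [2,3], but no new state below $10^7$ GeV. It is a counterexample to the 120 TeV limit, and it reaches 93% of the bound (13). Solution B saturates Eq. (14), with $\overline M=7\times10^{10}$ GeV and no new state below $3\times10^9$ GeV.

Solution C has no new state below 100 TeV and survives an improvement of the lifetime limit by a factor above 350. According to Ref. [2], a factor of two would exclude all such spectra.

## 4 Conclusion

We have solved the one-loop unification conditions and the charged fermion mass constraints of the minimal $SU(5)$ model with a $35_H$ and a vector-like $15_F$. The coloured loop in Eq. (7) allows $\Phi_1$ to lie at the unification scale. The 120 TeV limit is consequently replaced by Eq. (30), whose two bounds are attained to within factors of six and two. Null results from colliders and from the coming proton decay searches cannot, by themselves, exclude the model.

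The neutrino predictions provide the sharper test. One neutrino is massless. For weak mixing the ordering must be normal, and central oscillation parameters give $m_{\beta\beta}\lesssim2.9$ meV and $|\delta^{\rm PMNS}|\lesssim126^\circ$. A confirmed Dirac phase near the present best fit would exclude this regime, and with it all the solutions of Refs. [1–3].

Two questions remain open. First, Eqs. (16) and (19) hold for any mixing, but Eqs. (22), (25) and (29) assume weak mixing, and we have not determined whether any point with $\|a\|\lesssim m_b$ satisfies all constraints. Second, two-loop running and the effect of $Y^a$ and $Y^b$ on the evolution will shift the numerical values, as they would those of Ref. [2].
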